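\documentclass[a4paper,11pt]{article}
\usepackage[width=16cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hn}{H^2_{\mathrm n}}
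\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bJ}{\boldsymbol J}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\title{Energy-dissipation balance for viscoelastic phase separation with degenerate mobility: a chain rule and minimising movements without flow interchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

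\begin{document}
\maketitle

\begin{abstract}
Gau, Hopf and Liero recently used minimising movements to construct weak solutions with an energy-dissipation inequality for a fourth-order viscoelastic phase separation system with linearly degenerate mobility on a convex domain.
We prove subsequential convergence of their scheme for every degenerate concave mobility and without convexity of the domain.
The stress variable always converges strongly, and the entropy-dissipation inequality is always an identity.
Our main result is that every weak solution satisfies the energy-dissipation \emph{balance}, in any space dimension.
It requires an Osgood condition on the mobility, which admits linear degeneracy, a bulk modulus that is H\"older continuous with exponent above $1/3$, and a transformed initial stress in $L^3$.
For unbounded phase fields in three or more dimensions, the mobility must also grow linearly.
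The scheme then converges strongly in the energy space.
The proof rests on a chain rule, which we show to be false in two or more dimensions for each mobility $u^\alpha$ with $0<\alpha<1$.
\end{abstract}

\emph{Keywords:} degenerate Cahn--Hilliard equation, viscoelastic phase separation, energy identity, chain rule, minimising movements, nonlinear mobility

\emph{MSC 2020:} 35K65, 35K41, 35A15, 49Q22, 76A10

\section{Introduction}

When a polymer solution demixes, the slow relaxation of the polymer chains produces stresses that act back on the concentration.
A purely dissipative description of this viscoelastic phase separation (VPS) goes back to Zhou, Zhang and E~\cite{ZZE}.
We study it on a bounded domain $\Om\subset\R^d$, $d\ge1$, in the form used in~\cite{GH,GHL}:
\begin{equation}\label{eq:VPS}\tag{\textsf{VPS}}
\begin{aligned}
\pa_tu&=-\divv\bj,\qquad \bj=-m(u)\nabla\bigl(-\Delta u+F'(u)-A(u)(z-K(u))\bigr),\\
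\pa_tz&=-\frac{1}{\tau(u)}(z-K(u)),
\end{aligned}
\end{equation}
with $\bj\cdot\mathrm n=\nabla u\cdot\mathrm n=0$ on $\pa\Om$.
The phase field $u$ takes values between $0$ and $M\in(0,+\infty]$, and the concave mobility $m$ vanishes at the finite endpoints of this range.
Further, $F$ is the potential, $\tau$ the relaxation time, $A$ the bulk modulus, and $K(u)=\int_0^uA(s)\dd s$.
The bulk stress is $q=z-K(u)$.
If $A\equiv0$, then $u$ solves a degenerate Cahn--Hilliard or thin-film equation.

Formally, \eqref{eq:VPS} is a gradient flow of
\[
\cE(u,z)=\int_\Om\Bigl(\frac12|\nabla u|^2+F(u)+\frac12(z-K(u))^2\Bigr)\dd x,
\]
and smooth solutions $\bu=(u,z)$ obey the energy-dissipation balance
\begin{equation}\label{eq:EDB}\tag{\textsf{EDB}}
\cE(\bu(t))+\int_s^t\!\int_\Om\Bigl(\frac{|\bj|^2}{m(u)}+\frac{q^2}{\tau(u)}\Bigr)\dd x\dd r=\cE(\bu(s)),\qquad 0\le s\le t.
\end{equation}
The aim of this paper is to prove \eqref{eq:EDB} for weak solutions, and to construct weak solutions variationally for the whole class of degenerate concave mobilities.

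Our starting point is the work of Gau, Hopf and Liero~\cite{GHL}.
They set up a minimising movement scheme based on the dynamic transport distance $\cW_m$ of~\cite{DNS,LM}, and they show that its limits are weak solutions satisfying \eqref{eq:EDB} with ``$\le$'' for $s=0$.
They assume that $\Om$ is convex and that $m'$ and $mm''$ are bounded.
Under further hypotheses, among them $z^0\in L^\infty(\Om)$, they also obtain strong convergence of $z$ and an entropy-dissipation inequality.
They point out two obstacles.
First, no chain rule for $\cE$ is known at the regularity of weak solutions, in contrast to the case of constant mobility~\cite{GH}.
Second, the limit equation is identified by the flow interchange technique of~\cite{MMS}, which forces $m$ to degenerate linearly, and they ask for a direct method.
We address both points.

The second obstacle is already present in the work of Lisini, Matthes and Savar\'e~\cite{LMS} on the case $A\equiv0$.
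There, mobilities such as $u^\alpha$ with $1/2<\alpha<1$ are reached through an additional approximation of $m$, rather than by the scheme in $\cW_m$ itself.
Murai~\cite{Mur} extended flow interchange to non-convex domains for a class of regularised mobilities.
For linear mobility, where transport plans are available, Heinze, Hopf and Liero~\cite{HHL} treat Cahn--Hilliard systems on non-convex domains without flow interchange.
Their solutions satisfy an energy inequality, as do those of~\cite{BL} for a VPS model with stress diffusion.
An energy-dissipation equality is proved in~\cite{GJL} for positive solutions of a modified one-dimensional thin-film equation.
We are not aware of a proof of \eqref{eq:EDB} for arbitrary weak solutions even for the Cahn--Hilliard equation with mobility $u(1-u)$, whose existence theory goes back to Elliott and Garcke~\cite{EG}.

We prove three theorems.
Theorem~\ref{th:conv} gives convergence of the scheme for all degenerate concave mobilities on $C^{1,1}$-domains, with strong convergence of $z$ and an entropy \emph{identity}, for all data of finite energy.
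Theorem~\ref{th:EDB} gives \eqref{eq:EDB} for all weak solutions under Assumption~\ref{as:extra} and for $z^0\in L^3(\Om)$.
Theorem~\ref{th:chain} contains the underlying chain rule.
It also shows that, among mobilities vanishing like $u^\alpha$ with $0<\alpha\le1$, the chain rule is restricted to $\alpha=1$ when $d\ge2$.

\paragraph{Outline.}
Section~\ref{sec:main} contains the setting, the main results and the ideas of the proofs, and Section~\ref{sec:prelim} collects tools.
The scheme is analysed in Section~\ref{sec:scheme}.
The entropy and energy balances are proved in Section~\ref{sec:balance}, and the counterexample is constructed in Section~\ref{sec:counter}.

\section{Main Results}\label{sec:main}

\subsection{Minimising movement scheme for VPS}

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, fix a mean value $\fm\in(0,M)$, and set
\begin{gather*}
\cC:=[0,M]\cap\R,\qquad \rho(s):=\min\{s,M-s\},\qquad \sigma(s):=\min\{\rho(s),1\},\\
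\cX:=\Bigl\{u\in L^1(\Om;\cC):\int_\Om u\dd x=\fm|\Om|\Bigr\},\qquad
\Hn(\Om):=\{u\in H^2(\Om):\nabla u\cdot\mathrm n=0\text{ on }\pa\Om\}.
\end{gather*}
The energy is defined on $\cX\times L^2(\Om)$, with $\cE(\bu)=+\infty$ if $u\notin H^1(\Om)$.
We use the convention $0/0=0$.
On $\{u\in\{0,M\}\}$, where the weak derivatives of $u$ vanish almost everywhere, expressions such as $F''(u)\nabla u$ are set to zero.

The distance $\cW_m$ is recalled in Subsection~\ref{ss:metric}.
For $v\in\cX$ let
\[
\cD_v^2(\bu_0,\bu_1):=\cW_m^2(u_0,u_1)+\int_\Om\tau(v)|z_0-z_1|^2\dd x.
\]
Given a time step $\kappa>0$ and $\bu_\kappa^0:=\bu^0$, the scheme of~\cite{GHL} is
\begin{equation}\label{eq:MMS}\tag{\textsf{MMS}}
\bu_\kappa^{n+1}\in\argmin_{\bu\in\cX\times L^2(\Om)}\Bigl\{\frac1{2\kappa}\cD_{u_\kappa^n}^2(\bu,\bu_\kappa^n)+\cE(\bu)\Bigr\}.
\end{equation}
For $t=n\kappa+\theta$ with $0<\theta\le\kappa$ we put $\overline\bu_\kappa(t):=\bu_\kappa^{n+1}$ and $\underline\bu_\kappa(t):=\bu_\kappa^n$.
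The De\,Giorgi interpolant $\widetilde\bu_\kappa(t)$ is a minimiser in \eqref{eq:MMS} with the factor $1/(2\kappa)$ replaced by $1/(2\theta)$.
All three equal $\bu^0$ at $t=0$.
The piecewise affine interpolant of $(z_\kappa^n)_n$ is denoted by $\widehat z_\kappa$.

\subsection{Weak solutions}

For a general concave mobility, $m(u)$ need not belong to $H^1(\Om)$.
In the spirit of Bernis and Friedman~\cite{BF}, we therefore impose the constitutive law on $\{0<u<M\}$.
For $\bu\in(\cX\cap\Hn(\Om))\times L^2(\Om)$, $\chi\in C_c^\infty((0,M))$ and $\bz\in C_c^\infty(\Om;\R^d)$, let
\[
\nu:=-\Delta u-A(u)q,\qquad
\bN_\chi[\bu,\bz]:=\int_\Om\Bigl(\nu\divv(\chi(u)\bz)-\chi(u)F''(u)\nabla u\cdot\bz\Bigr)\dd x.
\]

\begin{definition}[Constitutive flux]\label{def:flux}
A vector field $\bJ$ is the \emph{constitutive flux} of $\bu$ if $\int_\Om|\bJ|^2/m(u)\dd x<\infty$ and, for all $\chi$ and $\bz$ as above,
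\begin{equation}\label{eq:flux}
\int_\Om\frac{\chi(u)}{m(u)}\,\bJ\cdot\bz\dd x=\bN_\chi[\bu,\bz].
\end{equation}
\end{definition}

There is at most one such field.
Under the hypotheses of~\cite{GHL}, condition \eqref{eq:flux} is equivalent to the constitutive equation used there, which corresponds to $\chi=m$; see Lemma~\ref{le:equiv}.

\begin{definition}[Weak solution]\label{def:sol}
A triple $(u,z,\bj)$ is an \emph{admissible curve} on $[0,T]$ if $u(t)\in\cX$ for all $t$, $\cE(\bu(0))<\infty$,
\[
u\in C_w([0,T];H^1(\Om))\cap L^2(0,T;\Hn(\Om)),\quad z\in H^1(0,T;L^2(\Om)),\quad \frac{|\bj|^2}{m(u)}\in L^1((0,T)\times\Om),
\]
and
\begin{equation}\label{eq:CE}
\int_\Om(u(t)-u(s))\varphi\dd x=\int_s^t\!\int_\Om\bj\cdot\nabla\varphi\dd x\dd r\qquad\text{for all }\varphi\in C^1(\overline\Om),\ s,t\in[0,T].
\end{equation}
It is a \emph{weak solution} of \eqref{eq:VPS} if it is admissible on every $[0,T]$, if $\pa_tz=-q/\tau(u)$, and if $\bj(t)$ is the constitutive flux of $\bu(t)$ for almost every $t>0$.
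\end{definition}

No energy or entropy inequality is part of this definition.
The entropy is $\cU(u):=\int_\Om U(u)\dd x$, where $U''=1/m$ and $U(\fm)=U'(\fm)=0$.

\subsection{Data qualification}

The first set of hypotheses is in force throughout.

\begin{assumption}[Standing hypotheses]\label{as:basic}\leavevmode
\begin{enumerate}
\item $\Om\subset\R^d$ is a bounded domain with $C^{1,1}$-boundary.
\item $m\in C(\cC)$ is concave, positive on $(0,M)$ and zero at the finite endpoints.
\item $F\in C(\cC)\cap C^2((0,M))$ and $F''\ge-c_1/\sigma$ for some $c_1>0$.
\item $A,\tau\in C(\cC)$ are bounded, and $\inf\tau>0$.
\end{enumerate}
\end{assumption}

Concavity implies $c\,\sigma(s)\le m(s)\le C(1+s)$.
Hence Assumption~\ref{as:basic} is weaker than the standing hypotheses of~\cite{GHL}.
In particular, the growth of $F$ is not restricted from above.

\begin{assumption}[Hypotheses for the energy balance]\label{as:extra}\leavevmode
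\begin{enumerate}
\item\label{it:osgood} The integral $\int(\rho(s)m(s))^{-1/2}\dd s$ diverges at each finite endpoint of $(0,M)$.
\item\label{it:growth} If $M=+\infty$ and $d\ge3$, then $m(s)\ge cs$ for some $c>0$.
\item\label{it:holder} $A$ is locally H\"older continuous on $(0,M)$ with an exponent $\beta>1/3$.
\end{enumerate}
\end{assumption}

\begin{example}
Assumption~\ref{as:basic} admits $m(s)=s^{\alpha}$ and $m(s)=s^{\alpha}(M-s)^{\alpha'}$ for all $\alpha,\alpha'\in(0,1]$.
The Osgood condition~\ref{it:osgood} holds for every Lipschitz mobility, and also if $m(s)\sim s\,|\log s|^2$ near $0$.
All model examples listed in~\cite{GHL} satisfy both assumptions.
These are $m(s)=s(M-s)$ with the Flory--Huggins or double-well potential, and $m(s)=s$ with logarithmic potentials, together with the bulk modulus given there.
\end{example}

\subsection{Main results and strategy}

\begin{theorem}[Convergence for all concave mobilities]\label{th:conv}
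Let Assumption~\ref{as:basic} hold.
\begin{enumerate}
\item\label{it:conv} Let $\cE(\bu^0)<\infty$. Every sequence $\kappa\downarrow0$ has a subsequence along which, for all $T>0$,
\begin{align*}
\overline u_\kappa&\to u&&\text{weakly in }L^3(0,T;H^2(\Om))\text{ and strongly in }L^2(0,T;H^1(\Om)),\\
\overline u_\kappa(t)&\rightharpoonup u(t)&&\text{in }H^1(\Om)\text{ for every }t\ge0,\\
\overline\bu_\kappa&\to\bu&&\text{in }L^2(\Om)\times L^2(\Om)\text{, uniformly on }[0,T],\\
\widehat z_\kappa&\to z&&\text{strongly in }H^1(0,T;L^2(\Om)).
\end{align*}
Here $(u,z,\bj)$ is a weak solution with $\bu(0)=\bu^0$, and for all $t\ge0$
\begin{equation}\label{eq:EDI}
\cE(\bu(t))+\int_0^t\!\int_\Om\Bigl(\frac{|\bj|^2}{m(u)}+\frac{q^2}{\tau(u)}\Bigr)\dd x\dd r\le\cE(\bu^0).
\end{equation}
\item\label{it:entropy} Every weak solution satisfies, for all $0\le s\le t$, the entropy-dissipation balance
\begin{equation}\label{eq:entropy}
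\cU(u(t))+\int_s^t\!\int_\Om\bigl(|\Delta u|^2+F''(u)|\nabla u|^2+A(u)q\Delta u\bigr)\dd x\dd r=\cU(u(s)).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Energy-dissipation balance]\label{th:EDB}
Let Assumptions~\ref{as:basic} and~\ref{as:extra} hold, and let $(u,z,\bj)$ be any weak solution with $z(0)\in L^3(\Om)$.
Then
\[
u\in C([0,\infty);H^1(\Om))\cap L^3_{\mathrm{loc}}([0,\infty);W^{2,3}(\Om)),
\]
and \eqref{eq:EDB} holds for all $0\le s\le t$.
If the solution is a limit as in Theorem~\ref{th:conv}\,\ref{it:conv}, then $\cE(\overline\bu_\kappa)\to\cE(\bu)$, and $\overline\bu_\kappa\to\bu$ strongly in $H^1(\Om)\times L^2(\Om)$, both uniformly on bounded time intervals.
\end{theorem}

\begin{theorem}[Chain rule]\label{th:chain}
Consider admissible curves $(u,z,\bj)$ with $z\in L^\infty(0,T;L^3(\Om))$ such that $\bu(t)$ has a constitutive flux $\bJ(t)$ for almost every $t$, and $|\bJ|^2/m(u)\in L^1((0,T)\times\Om)$.
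\begin{enumerate}
\item\label{it:chain} Under Assumptions~\ref{as:basic} and~\ref{as:extra}, every such curve satisfies, for all $0\le s\le t\le T$,
\begin{equation}\label{eq:chain}
\cE(\bu(t))-\cE(\bu(s))=\int_s^t\!\int_\Om\Bigl(-\frac{\bJ\cdot\bj}{m(u)}+q\,\pa_tz\Bigr)\dd x\dd r.
\end{equation}
\item\label{it:counter} Let $d\ge2$, $F\equiv0$, $A\equiv1$, and $m(s)\ge cs^\alpha$ near $s=0$ for some $\alpha\in(0,1)$ and $c>0$.
Then there is such a curve, with $\bJ\equiv0$ and with $D^2u$ and $z$ bounded, for which \eqref{eq:chain} fails whenever $s<t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{th:conv} yields the weak formulation, both dissipation inequalities and the strong convergence of $z$ from the main theorem of~\cite{GHL}.
It uses none of the extra hypotheses imposed there for the entropy inequality.
For $A\equiv0$ one may take $z\equiv0$.
Theorem~\ref{th:EDB} then gives the energy identity for the Cahn--Hilliard equation with $m(u)=u(M-u)$ and for the thin-film equation with $m(u)=u$, for all data of finite energy and in every dimension.
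\end{remark}

\paragraph{Key ingredients.}
To identify the limit of the scheme, we perturb the whole optimal curve between two consecutive steps.
This curve may oscillate, and it may touch the zeros of $m$ at points where its endpoints do not.
We remove the oscillations by smoothing at a scale $r$ with $\kappa\ll r\ll\sqrt\kappa$, which is asymptotically free of cost.
We then mix the curve with a small fraction of an accelerated copy of itself.
After a short initial time, the mixture stays away from the zeros of $m$ wherever the final state does, and a linear perturbation of its flux becomes admissible.
The use of the De\,Giorgi interpolant and of slope coercivity along the heat flow is taken from~\cite{GHL}; see~\cite{HHL} for non-convex domains.

For the chain rule, we first show that the dissipation controls $\|\Delta u\|_3^3$.
This is related to the inequalities of Bernis~\cite{Ber} and their extensions in~\cite{Gru,GGU}.
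Those involve $\nabla\Delta u$, which is not available here because $z$ has no spatial regularity.
We test the constitutive law with powers of $\nu$ instead.
Next, we truncate the energy in the range of $u$ and prove a chain rule for the truncated energy from a one-sided Taylor estimate.
This step is in the tradition of~\cite{AL} and~\cite[Section~1.2]{AGS}.
The $W^{2,3}$-bound makes the truncation errors integrable, and the Osgood condition makes them small.
In the counterexample, mass crosses a fractal part of $\{u=0\}$ with finite action, while the chemical potential jumps across that set.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transport distance with concave mobility}\label{ss:metric}

Consider measures $\mu\ge0$ on $\overline\Om$ of mass $\fm|\Om|$, subject to $\mu\le M\mathcal L^d$ if $M<+\infty$.
With the Lebesgue decomposition $\mu=u\mathcal L^d+\mu^\perp$, set $m[\mu]:=m(u)\mathcal L^d+m_\infty\mu^\perp$.
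Here $m_\infty:=\lim_{s\to\infty}m(s)/s$, and the second term is absent if $M<+\infty$.
The action of a vector measure $\bw$ is
\[
\cA(\mu,\bw):=\int_{\overline\Om}\Bigl|\frac{\mathrm d\bw}{\mathrm d m[\mu]}\Bigr|^2\dd m[\mu]\quad\text{if }\bw\ll m[\mu],\qquad \cA(\mu,\bw):=+\infty\quad\text{otherwise}.
\]
The action and its time integral are jointly convex and weakly* lower semicontinuous~\cite{DNS,LM}.
For any $h>0$,
\[
\cW_m^2(u_0,u_1):=\inf\Bigl\{h\int_0^h\cA(\mu_s,\bw_s)\dd s:\ \pa_s\mu+\divv\bw=0,\ \mu_0=u_0,\ \mu_h=u_1\Bigr\},
\]
where the continuity equation is understood as in \eqref{eq:CE}.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:TV}
|\bw|(\overline\Om)^2\le C\cA(\mu,\bw),\qquad \|u_0-u_1\|_{C^1(\overline\Om)^*}\le C\cW_m(u_0,u_1).
\end{equation}
Thus curves of bounded action are equicontinuous and have weakly* precompact fluxes.
It follows that $\cW_m$ is a weakly* lower semicontinuous extended metric and that the infimum is attained when it is finite.
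Convexity of $\Om$ plays no role here.

We also note that concavity and non-negativity of $m$ imply
\begin{equation}\label{eq:mshift}
m(s+a)\ge\Bigl(1-\frac{|a|}{\rho(s)}\Bigr)m(s)\qquad\text{for }s\in(0,M),\ |a|\le\rho(s).
\end{equation}

\subsection{Weighted gradient estimates}

The next lemma combines elliptic regularity with the square root estimate of Lions and Villani~\cite{LV}.

\begin{lemma}\label{le:LV}
Let $p\in[2,3]$ and $u\in\cX\cap\Hn(\Om)$ with $\Delta u\in L^p(\Om)$.
Then, with $C$ independent of $p$,
\[
\|u-\fm\|_{W^{2,p}}+\bigl\||\nabla u|^2/\rho(u)\bigr\|_p\le C\|\Delta u\|_p.
\]
\end{lemma}

\begin{proof}
The bound for the first term is the $W^{2,p}$-regularity of the Neumann problem on $C^{1,1}$-domains~\cite[Chapter~2]{Gri}.
It is uniform in $p$ by interpolation.
Let $a:=\min\{|\nabla u|,k\}^{2p-2}$, so that $|\nabla a||\nabla u|\le4a|D^2u|$ and $a^{p'}\le a|\nabla u|^2$.
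Green's formula with the function $a(u+\ve)^{1-p}\in H^1(\Om)$ gives
\[
(p-1)\int_\Om\frac{a|\nabla u|^2}{(u+\ve)^p}\dd x=\int_\Om\frac{a\Delta u+\nabla a\cdot\nabla u}{(u+\ve)^{p-1}}\dd x
\le C\|D^2u\|_p\Bigl(\int_\Om\frac{a|\nabla u|^2}{(u+\ve)^p}\dd x\Bigr)^{1/p'}.
\]
Let $k\to\infty$ and $\ve\to0$. If $M<+\infty$, repeat the argument for $M-u$.
\end{proof}

In particular, for $\chi\in C_c^\infty((0,M))$ and compact $S\subset(0,M)$,
\begin{gather}
\cI(u):=\int_\Om\frac{|\nabla u|^2}{\sigma(u)}\dd x\le C\bigl(\|\Delta u\|_2+\|\nabla u\|_2^2\bigr),\label{eq:fisher}\\
\|\chi(u)\|_{H^2}+\|1_{\{u\in S\}}\nabla u\|_4^2\le C_{\chi,S}(1+\|u\|_{H^2}).\label{eq:chiH2}
\end{gather}
We fix cut-off functions $\chi_n\in C_c^\infty((0,M);[0,1])$ such that $\rho|\chi_n'|\le C$ and such that $\chi_n=1$ on any given compact subset of $(0,M)$ for large $n$.

Define $H$ by $H''=1/\sigma$ and $H(\fm)=H'(\fm)=0$.
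Then $H\in C(\cC)$, $0\le H(s)\le C(1+s^2)$, and $F+c_1H$ is convex.

\begin{lemma}\label{le:potential}
Let $v\in H^1(0,t;L^2(\Om))\cap L^\infty(0,t;H^1(\Om))$ take values in $\cX$ and solve the continuity equation with a square integrable flux $\bw$.
Suppose that $\int_\Om\Psi(v_t)\dd x\le\int_\Om\Psi(v_0)\dd x$ for all convex $\Psi\in C(\cC)$.
Then
\[
\int_\Om F(v_t)\dd x\le\int_\Om F(v_0)\dd x+c_1\int_0^t\cI(v_s)^{1/2}\Bigl(\int_\Om\frac{|\bw_s|^2}{\sigma(v_s)}\dd x\Bigr)^{1/2}\dd s.
\]
\end{lemma}

\begin{proof}
Taking $\Psi=F+c_1H$, we only have to bound $\int_\Om(H(v_0)-H(v_t))\dd x$.
To do so, test the continuity equation with $H_\ve'(v)$, where $H_\ve''=1/(\sigma+\ve)$ and $H_\ve(\fm)=H_\ve'(\fm)=0$.
Then apply the Cauchy--Schwarz inequality and let $\ve\to0$.
\end{proof}

\section{Analysis of the time-discrete scheme}\label{sec:scheme}

This section proves Theorem~\ref{th:conv}\,\ref{it:conv}.
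We fix $E_0:=\cE(\bu^0)$ and allow constants to depend on it.

\subsection{Existence of minimisers and uniform bounds}

We have $F(s)\ge-C(1+s^2)$, and $\|u\|_2^2\le\ve\|\nabla u\|_2^2+C_\ve$ on $\cX$.
Hence $\cE$ is bounded below and its sublevels are bounded in $H^1(\Om)\times L^2(\Om)$.
Each of its three terms is weakly lower semicontinuous in this space, by Rellich's theorem and Fatou's lemma.
The direct method therefore provides the minimisers defining the interpolants.

For $v\in\cX$, the metric slope is
\[
|\pa\cE|_v(\bu):=\limsup_{\cD_v(\bu,\bv)\to0}\frac{(\cE(\bu)-\cE(\bv))_+}{\cD_v(\bu,\bv)}.
\]
For $t=n\kappa+\theta$ with $0<\theta\le\kappa$, put
\[
V_\kappa(t):=\frac1\kappa\cD_{u_\kappa^n}(\bu_\kappa^n,\bu_\kappa^{n+1}),\qquad
S_\kappa(t):=\frac1\theta\cD_{u_\kappa^n}(\bu_\kappa^n,\widetilde\bu_\kappa(t)).
\]
We apply~\cite[Lemma~3.1.3, Theorem~3.1.4]{AGS} in each step, on the set of states at finite distance from $\bu_\kappa^n$.
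This gives
\begin{gather}
\cE(\bu_\kappa^n)+\frac12\int_0^{n\kappa}(V_\kappa^2+S_\kappa^2)\dd t=E_0,\label{eq:DG}\\
|\pa\cE|_{\underline u_\kappa}(\overline\bu_\kappa)\le V_\kappa,\qquad |\pa\cE|_{\underline u_\kappa}(\widetilde\bu_\kappa)\le S_\kappa.\label{eq:slopes}
\end{gather}
By minimality, all three interpolants have energy at most $E_0$, and they lie within distance $C\sqrt\kappa$ of each other.

\subsection{\texorpdfstring{$H^2(\Om)$}{H2} regularity}

We adapt the slope coercivity estimate of~\cite{GHL} so that no $H^2$-regularity is needed beforehand.

\begin{proposition}\label{pr:coercive}
If $\cE(\bu)\le E_0$ and $|\pa\cE|_v(\bu)<\infty$, then $u\in\Hn(\Om)$ and
$\|u\|_{H^2}^3\le C(1+|\pa\cE|_v^2(\bu))$.
\end{proposition}

\begin{proof}
Let $(u_t)_{t\ge0}\subset\cX$ be the Neumann heat flow starting from $u$, and set
\[
Y_t^2:=\frac1t\int_0^t\|\Delta u_s\|_2^2\dd s=\frac{\|\nabla u\|_2^2-\|\nabla u_t\|_2^2}{2t}.
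\]
By \eqref{eq:fisher}, $\int_0^t\cI(u_s)\dd s\le Ct(1+Y_t)$.
The flux of the heat flow is $-\nabla u_s$, and $m\ge c\sigma$, so $\cW_m^2(u,u_t)\le Ct^2(1+Y_t)\to0$ as $t\to0$.
Lemma~\ref{le:potential} applies by Jensen's inequality.
Together with $\|u_t-u\|_2\le tY_t$, it yields
\[
\cE(\bu)-\cE(u_t,z)\ge tY_t^2-Ct(1+Y_t).
\]
Consequently, $Y_t^2\le C(1+Y_t)+C(|\pa\cE|_v(\bu)+1)(1+Y_t)^{1/2}$ for small $t$, and thus $Y_t^3\le C(1+|\pa\cE|_v^2(\bu))$.
Since $\|\Delta u_s\|_2$ is non-increasing, $\|\Delta u_t\|_2\le Y_t$.
We conclude by Lemma~\ref{le:LV} on letting $t\to0$.
\end{proof}

\subsection{Smoothing and variations}

Let $\vartheta(y):=c_d(1-|y|^2)_+^{2d}$ be normalised to have integral one, and let $\vartheta_r:=r^{-d}\vartheta(\cdot/r)$.

\begin{lemma}[Interior smoothing]\label{le:smooth}
Let $\Om'\Subset\Om$ be open.
For small $r>0$ there are linear operators $T_r$, acting on measures and on vector measures, with the following properties.
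\begin{enumerate}
\item\label{it:sm1} $T_r$ preserves solutions of the continuity equation, and $\cA(T_r\mu,T_r\bw)\le(1+Cr)\cA(\mu,\bw)$. On $\Om'$, it coincides with convolution with $\vartheta_r$.
\item\label{it:sm2} $T_r$ maps $\cX\cap\Hn(\Om)$ into itself, and $\|T_ru-u\|_{H^i}\le Cr^{l-i}\|u\|_{H^l}$ for integers $0\le i\le l\le2$.
\item\label{it:sm3} For $u\in\cX\cap\Hn(\Om)$,
\[
\cW_m^2(u,T_ru)\le Cr^4\cI(u),\qquad\int_\Om F(T_ru)\dd x\le\int_\Om F(u)\dd x+Cr^2\cI(u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\ge2$, and choose $\varphi\in C_c^\infty(\Om)$ equal to one near $\overline{\Om'}$.
The vector field
\[
b_y(x):=\frac1{d-1}\divv\bigl(\varphi(x)(y\otimes x-x\otimes y)\bigr)
\]
is linear in $y\in\R^d$, divergence-free, compactly supported in $\Om$, and equal to $y$ near $\overline{\Om'}$.
Let $X_y$ be its time-one flow map, and set
\[
T_r\mu:=\int(X_{ry})_\#\mu\;\vartheta(y)\dd y,\qquad T_r\bw:=\int(X_{ry})_\#(DX_{ry}\bw)\,\vartheta(y)\dd y.
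\]
The maps $X_{ry}$ preserve Lebesgue measure, so they commute with $\mu\mapsto m[\mu]$.
They satisfy $|DX_{ry}|\le1+Cr$, and they are translations near $\overline{\Om'}$.
Hence~\ref{it:sm1} follows from the convexity of $\cA$.

Write $u_\pm:=u\circ X_{\pm ry}$.
Since $\vartheta$ is even, $T_ru=\int\frac12(u_++u_-)\vartheta\dd y$.
Taylor expansion in $r$ gives~\ref{it:sm2}; note that $T_ru=u$ near $\pa\Om$.

The curve $r\mapsto T_ru$ has the flux $\bw_r=-\frac12\int b_y(u_+-u_-)\vartheta\dd y$.
Let $\Sigma'=\sigma^{-1/2}$, so that $\|\nabla\Sigma(u)\|_2^2=\cI(u)$.
By concavity, $\sigma\le2\sigma(\frac{a+b}2)$ on any interval $[a,b]\subset\cC$.
Thus $|a-b|^2/\sigma(\frac{a+b}2)\le2|\Sigma(a)-\Sigma(b)|^2$, and Jensen's inequality yields
\[
\int_\Om\frac{|\bw_r|^2}{\sigma(T_ru)}\dd x\le C\int\|\Sigma(u_+)-\Sigma(u_-)\|_2^2\,\vartheta\dd y\le Cr^2\cI(u).
\]
This proves the first bound in~\ref{it:sm3}.
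Jensen's inequality also gives $\cI(T_ru)\le C\cI(u)$ and the hypothesis of Lemma~\ref{le:potential}, from which the second bound follows.

If $d=1$, we extend $\mu$ evenly and $\bw$ oddly to a circle of length $2|\Om|$, and we take $X_y$ to be the translation by $y$.
Convolution with $\vartheta_r$ preserves these symmetries, and the same proof applies.
\end{proof}

\begin{lemma}[First variation]\label{le:variation}
Let $\chi\in C_c^\infty((0,M))$ and $\bz\in C_c^\infty(\Om';\R^d)$.
Let $\cE(\bu)\le E_0$ and $u\in\Hn(\Om)$.
For small $h>0$, put $r:=h^{3/5}$ and $\bx:=\chi(T_ru)\bz$.
Then
\begin{equation}\label{eq:divbound}
h\|\divv\bx\|_\infty\le Ch^{1/10}.
\end{equation}
For $0\le s\le h$, the function $v:=T_ru-s\divv\bx$ belongs to $\cX$, and
\begin{equation}\label{eq:expansion}
\cE(v,z)\le\cE(\bu)-s\bN_\chi[\bu,\bz]+o(h)(1+\|u\|_{H^2}^2).
\end{equation}
These estimates are uniform in $\bu$, in $s$, and in $\bz$ from a bounded subset of $C^2$.
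\end{lemma}

\begin{proof}
Since $|\nabla\vartheta|\le C\vartheta^{1-1/(2d)}$, H\"older's inequality gives, on $\Om'$,
\[
|\nabla T_ru|\le Cr^{-1}(T_ru)^{1-1/(2d)}(r^{-d}\|u\|_1)^{1/(2d)}.
\]
Hence $\|\divv\bx\|_\infty\le Cr^{-3/2}$, which is \eqref{eq:divbound}.
It follows that $v\in\cX$.
Moreover, wherever $v\ne T_ru$, both values lie in a fixed compact subinterval of $(0,M)$.

Let $N:=1+\|u\|_{H^2}$ and $\bx_0:=\chi(u)\bz$.
By \eqref{eq:chiH2} and Lemma~\ref{le:smooth}\,\ref{it:sm2}, both $\bx$ and $\bx_0$ are bounded by $C$ in $H^1$ and by $CN$ in $H^2$, and $\|\bx-\bx_0\|_2\le Cr^2N$.
Interpolation gives $\|\bx-\bx_0\|_{H^1}\le CrN$.
Since $h\le r$, we obtain
\[
\|v-u+s\divv\bx_0\|_2\le Cr^2N,\qquad\|\nabla(v-u)\|_2\le CrN,\qquad\|v-u\|_2\le Cr.
\]
Note that $r^2=o(h)$.
For the Dirichlet energy, these bounds imply
\[
\frac12\|\nabla v\|_2^2-\frac12\|\nabla u\|_2^2\le s\int_\Om\Delta u\divv\bx_0\dd x+Cr^2N^2.
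\]
Let $P_\chi$ be a primitive of $\chi F''$; it is Lipschitz continuous.
Taylor's formula and Lemma~\ref{le:smooth} give
\begin{align*}
\int_\Om F(v)\dd x&\le\int_\Om F(T_ru)\dd x-s\int_\Om P_\chi(T_ru)\divv\bz\dd x+Ch^2\\
&\le\int_\Om F(u)\dd x+s\int_\Om\chi(u)F''(u)\nabla u\cdot\bz\dd x+Cr^2N.
\end{align*}
Finally, write $K(v)-K(u)=\bar A\,(v-u)$ with $\bar A:=\int_0^1A(u+t(v-u))\dd t$.
Then
\[
\frac12\|z-K(v)\|_2^2-\frac12\|q\|_2^2\le s\int_\Om\bar A\,q\divv\bx_0\dd x+Cr^2N^2.
\]
Since $A$ is bounded and continuous and $\|v-u\|_2\le Cr$, we have $\|(\bar A-A(u))1_{\{u\in\supp\chi\}}\|_4=o(1)$ uniformly.
Also $\|\divv\bx_0\|_4\le CN$ by \eqref{eq:chiH2}.
We may therefore replace $\bar A$ by $A(u)$ at the cost of $o(h)N$.
Adding the three estimates proves \eqref{eq:expansion}.
\end{proof}

\begin{corollary}\label{co:slope}
For $\bu$, $\chi$, $\bz$ as in Lemma~\ref{le:variation}, all $w\in\cX$ and all $p\in L^2(\Om)$,
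\[
\frac12|\pa\cE|_w^2(\bu)\ge\bN_\chi[\bu,\bz]-\int_\Om qp\dd x-\frac12\int_\Om\Bigl(\frac{\chi(u)^2}{m(u)}|\bz|^2+\tau(w)p^2\Bigr)\dd x.
\]
\end{corollary}

\begin{proof}
Denote the last integral by $B^2$, and let $\bv_h:=(T_ru-h\divv\bx,z+hp)$.
The curve $s\mapsto T_ru-s\divv\bx$ has the flux $\bx$.
Hence \eqref{eq:mshift}, \eqref{eq:divbound} and Lemma~\ref{le:smooth}\,\ref{it:sm3} give $\cD_w(\bu,\bv_h)\le hB+o(h)$.
By \eqref{eq:expansion}, we get $\bN_\chi[\bu,\bz]-\int_\Om qp\dd x\le B|\pa\cE|_w(\bu)$.
Young's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conv}\,\ref{it:conv}}

\noindent\textbf{Step 1:} Compactness.

By \eqref{eq:DG}, $\cW_m(\overline u_\kappa(s),\overline u_\kappa(t))\le C(|t-s|+\kappa)^{1/2}$.
By \eqref{eq:TV} and Ehrling's lemma,
\[
\|u_0-u_1\|_2\le\ve\|u_0-u_1\|_{H^1}+C_\ve\cW_m(u_0,u_1).
\]
The Arzel\`a--Ascoli theorem yields a subsequence along which $\overline u_\kappa$, $\underline u_\kappa$ and $\widetilde u_\kappa$ converge in $L^2(\Om)$, locally uniformly in time, to a common limit $u\in C_w([0,\infty);H^1(\Om))$.
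They also converge weakly in $H^1(\Om)$ at each time.
By \eqref{eq:DG}, \eqref{eq:slopes} and Proposition~\ref{pr:coercive}, $\overline u_\kappa$ is bounded in $L^3(0,T;\Hn(\Om))$.
It thus converges weakly in this space and, by interpolation, strongly in $L^2(0,T;H^1(\Om))$.

Let $(\mu^n_s,\bw^n_s)_{s\in[0,\kappa]}$ be an optimal curve from $u_\kappa^n$ to $u_\kappa^{n+1}$.
Its total action is $a_n:=\cW_m^2(u_\kappa^n,u_\kappa^{n+1})/\kappa$, and $\sum_na_n\le C$.
Let $(\mu_\kappa,\bw_\kappa)$ be the concatenation of these curves.
By \eqref{eq:TV}, a subsequence converges weakly* to a solution $(u,\bj)$ of \eqref{eq:CE}.
By lower semicontinuity, $\bj$ is a function, and
\begin{equation}\label{eq:actionlsc}
\int_0^t\!\int_\Om\frac{|\bj|^2}{m(u)}\dd x\dd s\le\liminf_{\kappa\to0}\int_0^t\cA(\mu_\kappa,\bw_\kappa)\dd s.
\end{equation}

\noindent\textbf{Step 2:} Strong convergence of $z$.

Varying $z$ in \eqref{eq:MMS} gives $\pa_t\widehat z_\kappa=-(\overline z_\kappa-K(\overline u_\kappa))/\tau(\underline u_\kappa)$.
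Let $z$ solve the linear equation $\pa_tz=-(z-K(u))/\tau(u)$ in $L^2(\Om)$ with $z(0)=z^0$.
Then
\[
\|\pa_t(\widehat z_\kappa-z)\|_2\le C\bigl(\|\widehat z_\kappa-z\|_2+\sqrt\kappa+\|\overline u_\kappa-u\|_2+\|(\tau(\underline u_\kappa)-\tau(u))q\|_2\bigr).
\]
The last term tends to zero in $L^2(0,T)$ by dominated convergence.
Gronwall's lemma shows that $\widehat z_\kappa\to z$ in $H^1(0,T;L^2(\Om))$.
Hence $\overline z_\kappa,\widetilde z_\kappa\to z$ in $L^2(\Om)$, locally uniformly in time.

\medskip\noindent\textbf{Step 3:} A competitor for each time step.

Fix $\chi\in C_c^\infty((0,M))$, $\Om'\Subset\Om$, $\bz\in C_c^\infty((0,T)\times\Om';\R^d)$ and $\delta\in(0,1)$, and let $r:=\kappa^{3/5}$.
In this step and the next, $o(1)$ refers to $\kappa\to0$ with these objects fixed, and it is uniform in $n$.
For $n\ge1$ with $(n+1)\kappa\le T$, define
\[
\mu_s^\delta:=(1-\delta^2)T_r\mu^n_s+\delta^2T_r\mu^n_{\min\{s/\delta,\kappa\}},\qquad
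\bw_s^\delta:=(1-\delta^2)T_r\bw^n_s+\delta1_{\{s<\delta\kappa\}}T_r\bw^n_{s/\delta}.
\]
This curve joins $T_ru_\kappa^n$ to $T_ru_\kappa^{n+1}$.
Acceleration multiplies the total action by $1/\delta$.
By convexity, the total action of $(\mu^\delta,\bw^\delta)$ is therefore at most $(1+\delta)(1+Cr)a_n$.

Put $\bx:=\chi(T_ru_\kappa^{n+1})\bz(n\kappa)$.
For $s>\delta\kappa$, concavity of $\rho$ gives
\begin{equation}\label{eq:away}
\rho(\mu_s^\delta)\ge\delta^2\rho(T_ru_\kappa^{n+1})\ge c\delta^2\qquad\text{on }\Om'\cap\{T_ru_\kappa^{n+1}\in\supp\chi\}.
\end{equation}
In view of \eqref{eq:divbound}, the curve
\[
\bigl(\mu_s^\delta-(s-\delta\kappa)_+\divv\bx,\ \bw_s^\delta+1_{\{s>\delta\kappa\}}\bx\bigr)
\]
respects the bounds $0$ and $M$ for small $\kappa$.
It solves the continuity equation and ends at $v:=T_ru_\kappa^{n+1}-(1-\delta)\kappa\divv\bx$.
By \eqref{eq:mshift},
\[
\frac1\kappa\cW_m^2(T_ru_\kappa^n,v)\le(1+\delta)a_n+Q_n+o(1)(a_n+|Q_n|),\qquad
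Q_n:=\int_{\delta\kappa}^\kappa\int_{\Om'}\frac{2\bw_s^\delta\cdot\bx+|\bx|^2}{m(\mu_s^\delta)}\dd x\dd s.
\]
The triangle inequality, Young's inequality and Lemma~\ref{le:smooth}\,\ref{it:sm3} give
\[
\frac1\kappa\cW_m^2(u_\kappa^n,v)\le\frac{1+\kappa^{1/5}}\kappa\cW_m^2(T_ru_\kappa^n,v)+C\kappa^{6/5}\cI(u_\kappa^n).
\]
On the other hand, we may use $(v,z_\kappa^{n+1})$ as a competitor in \eqref{eq:MMS}.
Lemma~\ref{le:variation} then yields
\[
a_n+2(1-\delta)\kappa\bN_\chi[\bu_\kappa^{n+1},\bz(n\kappa)]\le\frac1\kappa\cW_m^2(u_\kappa^n,v)+o(1)\kappa(1+\|u_\kappa^{n+1}\|_{H^2}^2).
\]
By \eqref{eq:away} and \eqref{eq:TV}, $\sum_n|Q_n|\le C\delta^{-2}$.
Summing over $n$ and using the $L^2(0,T;H^2(\Om))$-bound, we arrive at
\begin{equation}\label{eq:discreteEL}
2(1-\delta)\kappa\sum_n\bN_\chi[\bu_\kappa^{n+1},\bz(n\kappa)]\le\sum_nQ_n+C\delta+o(1).
\end{equation}

\noindent\textbf{Step 4:} Identification of the flux.

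The continuity equation gives
\[
\|T_r\mu_\kappa-T_r\overline u_\kappa\|_{L^1((0,T)\times\Om')}\le\frac{C\kappa}{r}\int_0^{T+\kappa}|\bw_\kappa|(\overline\Om)\dd t\to0.
\]
Thus $T_r\mu_\kappa\to u$ strongly in $L^1((0,T)\times\Om')$.
For measurable $B\subset(0,T)\times\Om'$ we have $\int_B|T_r\bw_\kappa|\le C(\int_Bm(T_r\mu_\kappa))^{1/2}$.
The fields $T_r\bw_\kappa$ are therefore uniformly integrable, and they converge to $\bj$ weakly in $L^1((0,T)\times\Om')$.

Let $I_\kappa:=\bigcup_n((n+\delta)\kappa,(n+1)\kappa)$, and regard the objects of Step~3 as functions of $t=n\kappa+s$.
On $I_\kappa\times\Om'$, the difference $\bx/m(\mu^\delta)-\chi(u)\bz/m(u)$ is bounded by $C\delta^{-2}$, by \eqref{eq:away}, and it tends to zero in measure.
So does $\bx-\chi(u)\bz$.
Hence
\[
\sum_nQ_n=\int_{I_\kappa}\int_{\Om'}\frac{\chi(u)\bz}{m(u)}\cdot\bigl(2(1-\delta^2)T_r\bw_\kappa+\chi(u)\bz\bigr)\dd x\dd t+o(1).
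\]
The factor $\chi(u)\bz/m(u)$ is bounded independently of $\delta$, and $\|T_r\bw_\kappa\|_{L^1(\Om')}$ is bounded in $L^2(0,T)$.
Replacing $I_\kappa$ by $(0,T)$ thus changes the integral by at most $C\sqrt\delta+o(1)$.

The left-hand side of \eqref{eq:discreteEL} converges, because $\nu$ converges weakly in $L^2((0,T)\times\Om)$ and $\chi(\overline u_\kappa)$ converges strongly in $L^2(0,T;H^1(\Om))$.
Letting first $\kappa\to0$ and then $\delta\to0$, we find
\[
2\int_0^T\bN_\chi[\bu,\bz]\dd t\le\int_0^T\!\int_\Om\frac{2\chi(u)\bj\cdot\bz+\chi(u)^2|\bz|^2}{m(u)}\dd x\dd t.
\]
Replace $\bz$ by $\pm\ve\bz$, divide by $\ve$, and let $\ve\to0$.
This gives the time-integrated form of \eqref{eq:flux} with $\bJ=\bj$.
By choosing countable dense families of test functions, we see that $\bj(t)$ is the constitutive flux of $\bu(t)$ for almost every $t$.

\medskip\noindent\textbf{Step 5:} Energy-dissipation inequality.

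Let $D(t):=\int_\Om(|\bj|^2/m(u)+q^2/\tau(u))\dd x$.
By \eqref{eq:actionlsc} and Step~2, $\int_0^tD\dd s\le\liminf_\kappa\int_0^tV_\kappa^2\dd s$.

Fix $t$ such that $\bj(t)$ is the constitutive flux of $\bu(t)$ and $\liminf_\kappa S_\kappa(t)<\infty$.
Along a subsequence realising this lower limit, Proposition~\ref{pr:coercive} gives $\widetilde u_\kappa(t)\rightharpoonup u(t)$ in $H^2(\Om)$.
We can thus pass to the limit in Corollary~\ref{co:slope}.
Inserting \eqref{eq:flux} and optimising over $\bz$, $\chi$ and $p$, we get $D(t)\le\liminf_\kappa S_\kappa^2(t)$.
By Fatou's lemma and \eqref{eq:DG},
\begin{equation}\label{eq:limsup}
\limsup_{\kappa\to0}\cE(\overline\bu_\kappa(t))+\int_0^tD\dd s\le E_0\qquad\text{for all }t\ge0.
\end{equation}
Lower semicontinuity of $\cE$ now gives \eqref{eq:EDI}.\qed

\section{Proof of the balance laws}\label{sec:balance}

\subsection{Renormalisation and the entropy balance}

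We write $u_t=u(t)$, and $\mathsf M$ denotes the Hardy--Littlewood maximal operator in time.

\begin{lemma}[Renormalisation]\label{le:renorm}
Let $(u,z,\bj)$ be admissible, and let $\Psi\in C^2(\cC)$ with $\Psi''$ compactly supported in $(0,M)$.
Then, for all $\varphi\in C^1(\overline\Om)$ and $s,t\in[0,T]$,
\[
\int_\Om(\Psi(u_t)-\Psi(u_s))\varphi\dd x=\int_s^t\!\int_\Om\bj\cdot\nabla(\Psi'(u)\varphi)\dd x\dd r.
\]
\end{lemma}

\begin{proof}
By linearity, we may assume that $\Psi$ is convex and $\varphi\ge0$.
H\"older's inequality gives $\bj\in L^2(0,T;L^{4/3}(\Om))$.
By \eqref{eq:chiH2}, $\psi:=\Psi'(u)\varphi\in L^2(0,T;W^{1,4}(\Om))$.
The function $e(t):=\int_\Om\Psi(u_t)\varphi\dd x$ is continuous.
For almost every $s$ and all $t$, convexity yields
\[
e(t)-e(s)\ge\int_\Om(u_t-u_s)\psi_s\dd x=\int_s^t\!\int_\Om\bj_r\cdot\nabla\psi_s\dd x\dd r.
\]
We apply Lemma~\ref{le:AC} with $\Lambda=C\|\nabla\psi\|_4\,\mathsf M\|\bj\|_{4/3}$.
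Its second hypothesis holds at the Lebesgue points of $\bj$.
\end{proof}

If $\bJ$ is the constitutive flux of $\bu$, then \eqref{eq:flux} says that $\chi(u)\nu\in W^{1,1}(\Om)$, with
\begin{equation}\label{eq:gradnu}
\nabla(\chi(u)\nu)=\chi'(u)\nu\nabla u+\chi(u)\bg,\qquad \bg:=-\frac{\bJ}{m(u)}-F''(u)\nabla u.
\end{equation}

\begin{lemma}\label{le:test}
Let $\bu$ have the constitutive flux $\bJ$, and let $\theta\in C^1(\R)$ be non-decreasing and Lipschitz continuous.
Then, with all terms integrable,
\begin{equation}\label{eq:test}
\int_\Om\bigl(-\theta(\nu)\Delta u+\theta'(\nu)F''(u)|\nabla u|^2\bigr)\dd x=-\int_\Om\theta'(\nu)\frac{\bJ\cdot\nabla u}{m(u)}\dd x.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\theta$ is bounded.
For $k$ large we have $\chi_n(u)\theta(\nu)=\chi_n(u)\theta(\chi_k(u)\nu)$.
By \eqref{eq:gradnu}, this function has the gradient $\chi_n'(u)\theta(\nu)\nabla u+\chi_n(u)\theta'(\nu)\bg\in L^2(\Om)$.
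Green's formula gives
\[
-\int_\Om\chi_n(u)\theta(\nu)\Delta u\dd x=\int_\Om\bigl(\chi_n'(u)\theta(\nu)|\nabla u|^2+\chi_n(u)\theta'(\nu)\bg\cdot\nabla u\bigr)\dd x.
\]
Since $|\chi_n'(u)||\nabla u|^2\le C|\nabla u|^2/\rho(u)\in L^2(\Om)$, this identity extends to unbounded $\theta$ by truncation.
For the same reason, the term containing $\chi_n'$ vanishes as $n\to\infty$.
By \eqref{eq:fisher}, both $\bJ\cdot\nabla u/m(u)$ and the negative part of $F''(u)|\nabla u|^2$ are integrable.
Fatou's lemma then shows that $\theta'(\nu)F''(u)|\nabla u|^2$ is integrable, and dominated convergence gives \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}\,\ref{it:entropy}]
Apply Lemma~\ref{le:renorm} with $\varphi=1$ and $\Psi=U_n$, where $U_n''=\chi_n/m$ and $U_n(\fm)=U_n'(\fm)=0$.
We have $0\le U_n\le U\le CH$ and $U_n\to U$ on $\cC$.
By \eqref{eq:fisher}, $\bj\cdot\nabla u/m(u)$ is integrable in space and time.
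Hence
\[
\cU(u_t)-\cU(u_s)=\int_s^t\!\int_\Om\frac{\bj\cdot\nabla u}{m(u)}\dd x\dd r.
\]
Now \eqref{eq:entropy} follows from Lemma~\ref{le:test} with $\theta(\nu)=\nu$.
\end{proof}

\subsection{\texorpdfstring{$W^{2,3}(\Om)$}{W23} regularity}

\begin{proposition}\label{pr:W23}
Let Assumption~\ref{as:extra}\,\ref{it:growth} hold and let $p\in(2,3]$.
Suppose that $\bu$ has the constitutive flux $\bJ$ and that $z\in L^p(\Om)$.
Then
\begin{equation}\label{eq:W23}
\|\Delta u\|_p^3\le C\Bigl(1+\|z\|_p^3+\int_\Om\frac{|\bJ|^2}{m(u)}\dd x\Bigr),
\end{equation}
where $C$ depends only on the data and on a bound for $\|u\|_{H^1}$.
\end{proposition}

\begin{proof}
Put $D:=\int_\Om|\bJ|^2/m(u)\dd x$ and $W:=|\nabla u|^2(1/\rho(u)+1/m(u))$.
All constants below are uniform with respect to exponents in $[2,3]$.
We first note that
\begin{equation}\label{eq:Wbound}
\|W\|_r\le C(1+\|\Delta u\|_r),\qquad r\in[2,3].
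\end{equation}
If $m\ge c\rho$, which is automatic for $M<+\infty$, this is Lemma~\ref{le:LV}.
Otherwise $d\le2$.
We then use in addition $1/m\le C(1+1/\rho)$ and the Gagliardo--Nirenberg inequality $\|\nabla u\|_{2r}^2\le C\|\nabla u\|_2\|\nabla u\|_{W^{1,r}}$.

\medskip\noindent\textbf{Step 1:} Gain of integrability.

Assume that $u\in W^{2,r}(\Om)$ for some $r\in[2,3)$ with
\begin{equation}\label{eq:exponents}
r<p\le\min\{(r+3)/2,\ r+1/d\}.
\end{equation}
Then $u\in W^{1,p}(\Om)$ and $q\in L^p(\Om)$ by Sobolev embedding.
Use \eqref{eq:test} with $\theta(0)=0$ and $\theta'(s)=(p-1)\min\{|s|,k\}^{p-2}$.
Since $-\Delta u=\nu+A(u)q$ and $F''\ge-c_1(1+1/\rho)$, we get
\[
\int_\Om\theta(\nu)\nu\dd x\le C\int_\Om\bigl(|\theta(\nu)||q|+\theta'(\nu)(|\nabla u|^2+W)\bigr)\dd x+D^{1/2}\Bigl(\int_\Om\theta'(\nu)^2W\dd x\Bigr)^{1/2}.
\]
The left-hand side is finite.
Its integrand dominates both $|\theta(\nu)|^{p'}$ and $\min\{|\nu|,k\}^p$.
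We absorb these quantities by Young's inequality and let $k\to\infty$ to obtain
\begin{equation}\label{eq:nup}
\|\nu\|_p^p\le C\Bigl(\|z\|_p^p+\|u\|_{W^{1,p}}^p+\int_\Om|\nu|^{p-2}W\dd x+D^{1/2}\Bigl(\int_\Om|\nu|^{2p-4}W\dd x\Bigr)^{1/2}\Bigr).
\end{equation}
The right-hand side is finite, since $\nu,W\in L^r(\Om)$ and $p-1\le2p-3\le r$.
Hence $u\in W^{2,p}(\Om)$ by Lemma~\ref{le:LV}.

\medskip\noindent\textbf{Step 2:} The estimate.

Let $N:=1+\|z\|_p+\|\Delta u\|_p$, which is now finite.
Then $\|\nu\|_p+\|W\|_p\le CN$ by \eqref{eq:Wbound}, and $\|u\|_{W^{1,p}}\le\ve N+C_\ve$ by interpolation.
Since $2p-3\le p$, inequality \eqref{eq:nup} gives
\[
N^p\le C\bigl(1+\|z\|_p^p+N^{p-1}+D^{1/2}N^{p-3/2}\bigr).
\]
This implies \eqref{eq:W23}.
Starting from $r=2$, any exponent below $3$ is reached after finitely many steps obeying \eqref{eq:exponents}.
The case $p=3$ follows by Fatou's lemma, because the constant is uniform.
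\end{proof}

\subsection{Proof of Theorem~\ref{th:chain}\,\ref{it:chain}}

Let $\Om_T:=(0,T)\times\Om$.
By Proposition~\ref{pr:W23} and Lemma~\ref{le:LV},
\begin{equation}\label{eq:integrability}
\nu,\ |D^2u|,\ |\nabla u|^2/\rho(u)\in L^3(\Om_T).
\end{equation}
We may assume that $1/3<\beta\le1/2$.

\medskip\noindent\textbf{Step 1:} Truncation.

Fix $\phi\in C_c^\infty((0,M);[0,1])$ with $\phi=1$ near $\fm$.
Let $\Phi$, $K_\phi$ and $L_\phi$ be the primitives of $\phi$, $\phi^2A$ and $\phi^2AK$ that vanish at $0$.
Set
\[
v:=\Phi(u),\qquad e(t):=\int_\Om\Bigl(\frac12|\nabla v_t|^2-z_tK_\phi(u_t)+L_\phi(u_t)\Bigr)\dd x.
\]
Then $v$ is bounded, and $e$ is bounded and lower semicontinuous.
By Lemma~\ref{le:renorm} and density,
\begin{equation}\label{eq:veq}
\int_\Om(v_t-v_s)\varphi\dd x=\int_s^t\!\int_\Om(\ba\cdot\nabla\varphi+b\varphi)\dd x\dd r\qquad\text{for }\varphi\in H^1(\Om)\cap L^3(\Om).
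\end{equation}
Here $\ba:=\phi(u)\bj\in L^2(\Om_T)$, and $b:=\phi'(u)\nabla u\cdot\bj\in L^{3/2}(\Om_T)$ by \eqref{eq:integrability}.
Define
\[
\eta:=\phi(u)\nu-\phi'(u)|\nabla u|^2=-\Delta v-z\,(\phi A)(u)+(\phi AK)(u).
\]
By \eqref{eq:gradnu} and the product rule,
\begin{equation}\label{eq:gradeta}
\nabla\eta=\phi(u)\bg+\phi'(u)(\nu\nabla u-2D^2u\nabla u)-\phi''(u)|\nabla u|^2\nabla u.
\end{equation}
Thus \eqref{eq:integrability} gives $\eta\in L^3(\Om_T)$ and $\nabla\eta\in L^2(\Om_T)$.

\medskip\noindent\textbf{Step 2:} H\"older continuity in the truncated variable.

Let $B\in\{A,AK\}$, $s_0,s_1\in\cC$ and $y:=|\Phi(s_1)-\Phi(s_0)|$.
We claim that
\begin{equation}\label{eq:holder}
|(\phi B)(s_1)-(\phi B)(s_0)|\le Cy^\beta.
\end{equation}
We may assume that $s_0$ and $s_1$ lie in the convex hull of $\supp\phi$.
For $s$ between them,
\[
|\phi(s)-\phi(s_0)|^2\le|\phi(s)^2-\phi(s_0)^2|\le2\|\phi'\|_\infty y.
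\]
Hence either $\phi(s_0)\le C\sqrt y$, or $\phi\ge\phi(s_0)/2$ between $s_0$ and $s_1$.
In the latter case, $\phi(s_0)|s_1-s_0|\le2y$.
In both cases $\phi(s_0)|s_1-s_0|^\beta\le Cy^\beta$, and \eqref{eq:holder} follows.
Integrating against $\phi$ gives
\begin{equation}\label{eq:taylor}
\Bigl|\int_{s_0}^{s_1}\phi^2B\dd s-(\phi B)(s_0)\bigl(\Phi(s_1)-\Phi(s_0)\bigr)\Bigr|\le Cy^{1+\beta}.
\end{equation}

\noindent\textbf{Step 3:} Chain rule for the truncated energy.

For almost every $s$ and all $t$, with $\psi:=v_t-v_s$, Green's formula and \eqref{eq:taylor} yield
\[
e(t)-e(s)\ge\int_\Om\bigl(\eta_s\psi-(z_t-z_s)K_\phi(u_t)\bigr)\dd x+\frac12\|\nabla\psi\|_2^2-C\int_\Om(1+|z_s|)|\psi|^{1+\beta}\dd x.
\]
The last integral is at most $\ve_{s,t}\|\psi\|_2^{4/3}$, where $\ve_{s,t}:=\|(1+|z_s|)|\psi|^{\beta-1/3}\|_3$.
The numbers $\ve_{s,t}$ are uniformly bounded, and $\ve_{s,t}\to0$ as $t\to s$ by dominated convergence.

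Put $\ell_{s,t}:=|\int_s^t(\|\ba\|_2+\|b\|_{3/2})\dd r|$.
Testing \eqref{eq:veq} with the bounded function $\psi$ gives
\[
\|\psi\|_2^2\le\ell_{s,t}\bigl(\|\nabla\psi\|_2+\|\psi\|_3\bigr)\le\ell_{s,t}\bigl(\|\nabla\psi\|_2+C\|\psi\|_2^{2/3}\bigr).
\]
Therefore $\|\psi\|_2^{4/3}\le C(\ell_{s,t}\|\nabla\psi\|_2)^{2/3}+C\ell_{s,t}$.
By Young's inequality with exponents $3$ and $3/2$, the gradient term can be absorbed, and
\[
e(t)-e(s)\ge\int_s^t\!\int_\Om\bigl(\ba_r\cdot\nabla\eta_s+b_r\eta_s-\pa_rz_r\,K_\phi(u_t)\bigr)\dd x\dd r-C\ve_{s,t}\ell_{s,t}.
\]
The first hypothesis of Lemma~\ref{le:AC} thus holds with
\[
\Lambda=C\bigl((1+\|\nabla\eta\|_2)\,\mathsf M\|\ba\|_2+(1+\|\eta\|_3)\,\mathsf M\|b\|_{3/2}+\mathsf M\|\pa_tz\|_2\bigr).
\]
This function is integrable, since $\mathsf M$ is bounded on $L^2$ and on $L^{3/2}$.
The second hypothesis holds at the Lebesgue points of $\ba$, $b$ and $\pa_tz$.
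Hence $e$ is absolutely continuous, and
\[
e'=\int_\Om\bigl(\ba\cdot\nabla\eta+b\eta-K_\phi(u)\pa_tz\bigr)\dd x.
\]
Let $F_\phi''=\phi^2F''$ with $F_\phi=F$ near $\fm$, and set $\cE_\phi(t):=e(t)+\int_\Om(F_\phi(u_t)+\frac12z_t^2)\dd x$.
We insert \eqref{eq:gradeta} and apply Lemma~\ref{le:renorm} to $F_\phi$.
The terms containing $F''$ cancel, and for all $s\le t$ we obtain
\begin{equation}\label{eq:truncated}
\cE_\phi(t)-\cE_\phi(s)=\int_s^t\!\int_\Om\Bigl(-\phi(u)^2\frac{\bJ\cdot\bj}{m(u)}+(z-K_\phi(u))\pa_tz+\bR_\phi\cdot\bj\Bigr)\dd x\dd r,
\end{equation}
where
\[
\bR_\phi:=2(\phi\phi')(u)(\nu\nabla u-D^2u\nabla u)-(\phi\phi''+\phi'^2)(u)|\nabla u|^2\nabla u.
\]

\noindent\textbf{Step 4:} Removal of the truncation.

Let $\omega:=(\rho m)^{-1/2}$.
We construct cut-off functions $\phi_n$ as in Step~1, equal to one on any given compact subset of $(0,M)$ for large $n$, such that
\begin{equation}\label{eq:cutoff}
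|\phi_n'|+\rho|\phi_n''|+\rho|\phi_n'|^2\le C\omega/n.
\end{equation}
Near $0$, concavity of $m$ shows that $\omega$ varies by a bounded factor on dyadic intervals.
By Assumption~\ref{as:extra}\,\ref{it:osgood}, there is $k_n$ with $Z_n:=\sum_{k=n}^{k_n}2^{-k}\omega(2^{-k})\ge n$.
With a probability density $f\in C_c^\infty((1,2))$, we put $\phi_n(0)=0$ and
\[
\phi_n'(s):=\frac1{Z_n}\sum_{k=n}^{k_n}\omega(2^{-k})f(2^ks)\qquad\text{for }s\le\fm.
\]
Then $\phi_n$ rises from $0$ to $1$.
Moreover, $s|\phi_n'|\le C$ and $|\phi_n'|+s|\phi_n''|\le C\omega/Z_n$, which gives \eqref{eq:cutoff} for $s\le\fm$.
A finite endpoint $M$ is treated symmetrically.
If $M=+\infty$, we use the intervals $(2^k,2^{k+1})$; here $\int^\infty\omega\dd s=\infty$ because $m(s)\le C(1+s)$.

By \eqref{eq:cutoff},
\[
\sqrt{m(u)}\,|\bR_{\phi_n}|\le\frac Cn\Bigl((|\nu|+|D^2u|)\frac{|\nabla u|}{\rho(u)^{1/2}}+\frac{|\nabla u|^3}{\rho(u)^{3/2}}\Bigr).
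\]
The bracket belongs to $L^2(\Om_T)$ by \eqref{eq:integrability}.
Hence $\bR_{\phi_n}\cdot\bj\to0$ in $L^1(\Om_T)$.

All remaining terms in \eqref{eq:truncated}, except the potential, converge by dominated convergence.
For the potential, write $F$ as the sum of an affine function and $F_0-c_1H$, where $F_0$ is convex with $F_0(\fm)=F_0'(\fm)=0$.
The truncations of $F_0$ and $H$ are non-negative, lie below $F_0$ and $H$, and converge to them on $\cC$.
By Fatou's lemma, $\int_\Om F_{\phi_n}(u_t)\dd x\to\int_\Om F(u_t)\dd x\in(-\infty,+\infty]$ for every $t$.
Taking $s=0$ in \eqref{eq:truncated} shows that this limit is finite.
This proves \eqref{eq:chain}.\qed

\subsection{Proof of Theorem~\ref{th:EDB}}

The relaxation law gives, for almost every $x$,
\[
|z(t,x)|\le|z(0,x)|+C\int_0^tu(s,x)\dd s.
\]
Suppose that $u\in L^2(0,T;W^{2,r}(\Om))$ for some $r\in[2,3)$, and let $p:=\min\{3,r+1/d\}$.
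Then $z\in L^\infty(0,T;L^p(\Om))$ by Sobolev embedding.
Proposition~\ref{pr:W23} gives $u\in L^3(0,T;W^{2,p}(\Om))$.
Starting from $r=2$, we reach $p=3$ in finitely many steps.
Theorem~\ref{th:chain}\,\ref{it:chain} with $\bJ=\bj$ now gives \eqref{eq:EDB}.

In particular, $t\mapsto\cE(\bu(t))$ is continuous.
Each of the three terms of $\cE$ is weakly lower semicontinuous.
Weak convergence in $H^1(\Om)\times L^2(\Om)$, together with convergence of the energies to the finite energy of the limit, therefore forces convergence of the Dirichlet term.
This shows that $u\in C([0,\infty);H^1(\Om))$.

For a limit of the scheme, \eqref{eq:limsup}, \eqref{eq:EDB} and lower semicontinuity give $\cE(\overline\bu_\kappa(t))\to\cE(\bu(t))$ for all $t$.
These functions are monotone and their limit is continuous, so the convergence is locally uniform.
If $t_\kappa\to t$, we thus have $\overline\bu_\kappa(t_\kappa)\rightharpoonup\bu(t)$ with convergence of the energies.
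As before, $\overline u_\kappa(t_\kappa)\to u(t)$ in $H^1(\Om)$.
This is the asserted locally uniform convergence.\qed

\section{Proof of Theorem~\ref{th:chain}\,\ref{it:counter}}\label{sec:counter}

We use two classical facts about quasicircles, that is, images of a circle under quasiconformal maps of the plane.
First, there are quasicircles $\Gamma$ with Hausdorff dimension arbitrarily close to $2$~\cite{GV}.
Second, both components of $\R^2\setminus\Gamma$ are uniform domains~\cite{MS}.
This means that any two points $x,x'$ of one component are joined in it by an arc of length at most $C|x-x'|$, along which the arc length to the nearer end is at most $C\dist(\cdot,\Gamma)$.

\begin{lemma}\label{le:leak}
Let $d\ge2$ and $\alpha\in(0,1)$.
There are a bounded open set $G\subset\R^d$, probability densities $g_+\in C_c^\infty(G)$ and $g_-\in C_c^\infty(\R^d\setminus\overline G)$, and a compactly supported vector field $\bj$ such that
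\[
-\divv\bj=g_+-g_-\quad\text{in the sense of distributions},\qquad|\bj|\le C\dist(\cdot,\pa G)^\alpha.
\]
\end{lemma}

\begin{proof}
Let $d=2$, and let $G$ be the interior of a quasicircle $\Gamma$ of dimension greater than $1+\alpha$.
Write $\delta:=\dist(\cdot,\Gamma)$.
Frostman's lemma provides a probability measure $\pi$ on $\Gamma$ with $\pi(B_t(x))\le Ct^{1+\alpha}$ for all $x$ and $t$.

Fix $x_+\in G$ and $x_-\notin\overline G$.
Given $y\in\Gamma$, join $x_\pm$ by uniform arcs to points tending to $y$, and pass to the limit.
This gives a $C$-Lipschitz curve $\gamma:[0,1]\to\R^2$ from $y$ to $x_\pm$ with $\delta(\gamma(t))\ge2ct$, where $c$ and $C$ do not depend on $y$.

Let $f\in C_c^\infty(B_1)$ be a probability density, and set $g_\pm:=c^{-2}f((\cdot-x_\pm)/c)$.
For $\varphi\in C^1(\R^2)$, we differentiate $t\mapsto\int\varphi(\gamma(t)+ctx)f(x)\dd x$ and obtain
\[
\Bigl|\varphi(y)-\int\varphi g_\pm\dd x\Bigr|\le C\int_0^1t^{-2}\int_{B_{Ct}(y)\cap\{\delta\ge ct\}}|\nabla\varphi|\dd x\dd t.
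\]
Now integrate with respect to $\pi$ and use both signs.
For a large ball $B$, Fubini's theorem gives
\[
\Bigl|\int\varphi(g_+-g_-)\dd x\Bigr|\le C\int_B|\nabla\varphi|\int_0^{\delta(x)/c}t^{\alpha-1}\dd t\dd x\le C\int_B|\nabla\varphi|\,\delta^\alpha\dd x.
\]
The Hahn--Banach theorem in $L^1(B,\delta^\alpha\mathrm dx;\R^2)$ yields $\bj$.

For $d>2$, replace $G$ by $G\times(-2,2)^{d-2}$.
Multiply $g_\pm$ and $(\bj,0)$ by a smooth probability density in the remaining variables, compactly supported in $(-1,1)^{d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chain}\,\ref{it:counter}]
After scaling and translation, $\overline G$ and the supports of $g_\pm$ and $\bj$ lie in a small open ball $O\Subset\Om$.
Let $Z:=\pa G\cup(\R^d\setminus O)$, and let $\delta_Z$ be a regularised distance to $Z$~\cite[Chapter~VI, Theorem~2]{Ste}.
Thus $\delta_Z$ is comparable to $\dist(\cdot,Z)$ and smooth outside $Z$, with $|D^k\delta_Z|\le C_k\dist(\cdot,Z)^{1-k}$.
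In particular, $\delta_Z^2\in W^{2,\infty}(\R^d)$.

If $O$ is small enough, there is a smooth function $u_*$, vanishing on $O$ and constant near $\pa\Om$, such that $\delta_Z^2+u_*\in\cX$.
For small $T$ and $t\in[0,T]$, set
\[
u_t:=\delta_Z^2+u_*+t(g_+-g_-),\qquad z_t:=u_t-\Delta u_t-1_G.
\]
Then $u_t\in\cX\cap\Hn(\Om)$, and \eqref{eq:CE} holds with the field $\bj$.
In $O$ we have $m(u_t)\ge c\dist(\cdot,Z)^{2\alpha}$, so $|\bj|^2/m(u_t)$ is bounded.
Hence the curve is admissible, and $D^2u$ and $z$ are bounded.

Since $K(u)=u$, we have $\nu=1_G$.
For each $\chi\in C_c^\infty((0,M))$, the function $\chi(u_t)$ vanishes near $\pa G$, and so $\bN_\chi[\bu_t,\bz]=0$.
The constitutive flux is therefore $\bJ\equiv0$.
The curve is affine in $t$, and direct differentiation gives
\[
\frac{\mathrm d}{\mathrm dt}\cE(\bu_t)=\int_\Om(\nu\,\pa_tu+q\,\pa_tz)\dd x=1+\int_\Om q\,\pa_tz\dd x.
\]
The two sides of \eqref{eq:chain} thus differ by $t-s$.
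\end{proof}

\begin{remark}
The failure is not caused by the localisation in Definition~\ref{def:flux}.
If $m(s)=s^\alpha$ with $1/2\le\alpha<1$, then $m(u_t)$ is Lipschitz continuous and vanishes on $\pa G$.
Hence the example also satisfies the global constitutive equation \eqref{eq:GHLflux} below.
\end{remark}

\section*{Conclusion}

Concavity of the degenerate mobility is enough for subsequential convergence of the scheme, for the energy-dissipation inequality and for the entropy balance.
For the chain rule, the rate of degeneracy matters: when $d\ge2$, linear vanishing is the only power law for which it holds throughout the class considered here.

Two questions remain open.
The curve in Section~\ref{sec:counter} is not a solution, so it does not decide whether limits of the scheme satisfy \eqref{eq:EDB} when $\alpha<1$.
Moreover, we have not proved \eqref{eq:EDB} for $z^0\in L^2(\Om)\setminus L^3(\Om)$, for merely continuous $A$, or for mobilities of sublinear growth when $M=+\infty$ and $d\ge3$.
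In these cases Theorem~\ref{th:conv} still applies.

\appendix
\section{Appendix}

\subsection{A criterion for absolute continuity}

\begin{lemma}\label{le:AC}
Let $e:[0,T]\to\R$ be bounded and lower semicontinuous, let $0\le\Lambda\in L^1(0,T)$, and let $\gamma:(0,T)\to\R$.
Suppose that, for almost every $s$,
\begin{align*}
e(t)-e(s)&\ge-\Lambda(s)|t-s|&&\text{for all }t\in[0,T],\\
e(t)-e(s)&\ge\gamma(s)(t-s)-o(|t-s|)&&\text{as }t\to s.
\end{align*}
Then $e$ is absolutely continuous, and $e'=\gamma$ almost everywhere.
\end{lemma}

\begin{proof}
For $s,t$ outside a null set, $|e(t)-e(s)|\le(\Lambda(s)+\Lambda(t))|t-s|$.
By~\cite[Lemma~1.2.6]{AGS}, an integrable function with this property agrees almost everywhere with an absolutely continuous function $\tilde e$.
Lower semicontinuity gives $e\le\tilde e$ everywhere.
Averaging the first hypothesis over $s$ in shrinking neighbourhoods of $t$ gives $e(t)\ge\tilde e(t)$ for every $t$.
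At a point of differentiability, the second hypothesis, used from both sides, gives $e'(s)=\gamma(s)$.
\end{proof}

\subsection{Equivalence of the constitutive equations}

\begin{lemma}\label{le:equiv}
Let $m$ be Lipschitz continuous, and suppose that $P(s):=\int_\fm^smF''\dd r$ extends continuously to $\cC$.
Let $\bu\in(\cX\cap\Hn(\Om))\times L^2(\Om)$ with $P(u)\in L^1(\Om)$, and let $\int_\Om|\bJ|^2/m(u)\dd x<\infty$.
Then \eqref{eq:flux} holds if and only if
\begin{equation}\label{eq:GHLflux}
\int_\Om\bJ\cdot\bz\dd x=\int_\Om\bigl(\nu\divv(m(u)\bz)+P(u)\divv\bz\bigr)\dd x
\end{equation}
for all $\bz\in C^1(\overline\Om;\R^d)$ with $\bz\cdot\mathrm n=0$ on $\pa\Om$.
\end{lemma}

\begin{proof}
By the divergence theorem, \eqref{eq:GHLflux} is equivalent to
\begin{equation}\label{eq:pressure}
m(u)\nu+P(u)\in W^{1,1}(\Om),\qquad\nabla\bigl(m(u)\nu+P(u)\bigr)=\nu\nabla m(u)-\bJ.
\end{equation}
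Assume \eqref{eq:flux}, and let $P_n(s):=\int_\fm^s\chi_nmF''\dd r$.
By \eqref{eq:gradnu} and the product rule,
\[
\nabla\bigl((\chi_nm)(u)\nu+P_n(u)\bigr)=\nu\nabla\bigl((\chi_nm)(u)\bigr)-\chi_n(u)\bJ.
\]
Since $m\le C\rho$, the functions $\chi_nm$ are uniformly Lipschitz continuous.
Since $mF''\ge-C(1+s)$, we have $|P_n|\le|P|+C(1+s^2)$.
Dominated convergence gives \eqref{eq:pressure}.

Conversely, multiply the function in \eqref{eq:pressure} by $(\chi/m)(u)$ and subtract $(\chi P/m)(u)$.
The product rule applies, because $m(u)\nu+P(u)$ is square integrable on $\{u\in\supp\chi\}$.
It yields \eqref{eq:gradnu}, and hence \eqref{eq:flux}.
\end{proof}

\end{document}
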